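\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{A sharp Clifford inequality for curves with a primitive pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the smallest degree of a linear series of given dimension on curves of genus $g$ carrying a primitive pencil of degree $\delta$. The answer is exact in infinitely many cases, and exact up to $2\delta$ for all $g\geq 2\delta^2$. We deduce a sharp bound for the geometric genus in terms of degree and sectional genus. We also obtain a Severi type inequality with the optimal constant $(n+1)!$ for the canonical degree of a resolution of any subvariety of an abelian variety.
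\end{abstract}

\section{Introduction}

This note is concerned with the following question: how special can a line bundle be on a curve $C$ of genus $g$ which admits a map of degree $\delta$ to $\dP^1$? Special line bundles can be pulled back from intermediate curves, so the basic case is that of a \emph{primitive} map, that is, one which does not factor non-trivially. This includes all curves of prime gonality.

For $\delta=2$ the answer is Clifford's theorem, and for $\delta=3$ it is contained in the work of Maroni \cite{Mar}. On any curve of odd gonality, a $g^r_d$ with $d\leq g-1$ satisfies $3r\leq d$, see \cite{CM}. Complete answers are known for a \emph{general} covering of degree $\delta$ (\cite{Pf}, \cite{JR}), and linear series on smooth curves in the plane or in a Hirzebruch surface are studied in \cite{LV}. We know of no earlier sharp bound which is valid for all primitive coverings of arbitrary degree.

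We prove such a bound. Put $k=1+g/(\delta-1)$. If a line bundle of degree $d$ has $h>0$ independent sections, and if these span a space of dimension $j$ over $\dC(\dP^1)$, then
\begin{equation}\label{eq:Main}
d\;\geq\;\delta\left(\frac{h}{j}-1\right)+k\,(j-1).
\end{equation}
For every $j$, equality occurs on curves in $\dP^1\times\dP^1$. The case $h=j=2$ is the Castelnuovo--Severi inequality. For $0\leq d\leq g-1$ we obtain
$$
h\;\leq\;\frac{\lfloor\delta^2/4\rfloor}{\delta(\delta-1)}\,(d+\delta).
$$
This is Clifford's bound for $\delta=2$ and Maroni's for $\delta=3$, and it is optimal for every $\delta$. Both inequalities come from a statement about coverings of an arbitrary base curve: among primitive coverings with given degree and ramification, spectral curves give the most unstable direct images of line bundles (theorem \ref{theo:Polygon}).

The starting point is a family of inequalities between slopes which comes from the Cauchy--Davenport theorem for field extensions \cite{HLX}. This idea is due to Vemulapalli \cite{Vem} and Vakil--Vemulapalli \cite{VV}, and it is close to Castelnuovo's argument for bounding the genus. What we add is an averaging of these inequalities which eliminates the scrollar invariants of the covering and leaves a sharp bound.

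The last section treats higher dimensions. An $n$-fold $X$ of maximal Albanese dimension satisfies the Severi inequality $\vol(K_X)\geq 2\,n!\,\chi(\omega_X)$ (\cite{Par}, \cite{Bar}, \cite{Zh}). If $n\geq2$ and the Albanese map is birational onto its image, the constant can be raised to $\frac52\,n!$ by \cite{BPS}. Smooth ample divisors in abelian varieties show that it cannot exceed $(n+1)!$. For $H$ pulled back from a polarization of the Albanese variety, we prove in the birational case that
$$
(K_X\cdot H^{n-1})^n\;\geq\;(n+1)!\;\chi(\omega_X)\,(H^n)^{n-1},
$$
with no hypothesis on the singularities of the image. By the Khovanskii--Teissier inequality, this is weaker than $\vol(K_X)\geq(n+1)!\,\chi(\omega_X)$. We do not prove the latter inequality.

\section{Primitive coverings and slopes}

We work over $\dC$, and curves are smooth, connected and projective. The \emph{slopes} of a vector bundle $\cE$ on a curve are the slopes of its Harder--Narasimhan quotients, listed in decreasing order and repeated according to the ranks. For a real number $s$, write $\cE^{\geq s}$ for the largest step of the Harder--Narasimhan filtration all of whose slopes are at least $s$. Tensor products of semistable bundles are semistable (\cite[section 3.1]{HL}). Hence any morphism $\cE_1\otimes\cE_2\rightarrow\cE_3$ maps $\cE_1^{\geq s}\otimes\cE_2^{\geq s'}$ into $\cE_3^{\geq s+s'}$.

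\begin{definition}
\begin{enumerate}
\item
A generically finite surjective morphism of varieties is called primitive if it has degree at least two and the extension of function fields has no proper intermediate field. Equivalently, its monodromy group is a primitive permutation group.
\item
Let $\pi:C\rightarrow D$ be a covering of curves of degree $\delta\geq 2$, and let $b$ be the degree of its ramification divisor. We put
$$
c:=\frac{b}{\delta(\delta-1)},
$$
and we denote the slopes of $\pi_*\cO_C$ by $-e_0\geq-e_1\geq\ldots\geq-e_{\delta-1}$.
\end{enumerate}
\end{definition}

By the Riemann--Roch and Hurwitz formulas, $\deg\pi_*V=\deg V-b/2$ for any line bundle $V$ on $C$. In particular $e_0+\ldots+e_{\delta-1}=b/2$.

The next statement is a special case of the main result of \cite{HLX}. We include the classical argument, since it is short.

\begin{lemma}\label{lem:CD}
Let $K\subset L$ be a field extension of degree $\delta$ without proper intermediate fields. Let $A,B\subset L$ be non-zero $K$-subspaces, and let $AB$ be the span of all products. Then
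$$
\dim AB\geq\min(\delta,\dim A+\dim B-1).
$$
\end{lemma}
\begin{proof}
We use induction on $\dim B$, the case $\dim B=1$ being clear. We may assume that $1\in B$, $\dim B\geq2$ and $A\neq L$. Then $B$ generates the $K$-algebra $L$, so $A$ is not stable under multiplication by $B$. Choose $\alpha\in A$ with $\alpha B\not\subset A$, and put
$$
A':=A+\alpha B\quad;\quad B':=B\cap\alpha^{-1}A.
$$
We have $1\in B'\subsetneq B$ and $\dim A'+\dim B'=\dim A+\dim B$. Moreover $A'B'\subset AB'+B(\alpha B')\subset AB$. The induction hypothesis for $(A',B')$ gives the result.
\end{proof}

For the following proposition, compare \cite{Vem} and \cite{VV}, where the base curve is $\dP^1$.

\begin{proposition}\label{prop:Slopes}
Let $\pi:C\rightarrow D$ be primitive, let $V$ be a line bundle on $C$, and let $\lambda_1\geq\ldots\geq\lambda_\delta$ be the slopes of $\pi_*V$. Then
\begin{equation}\label{eq:Slopes}
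\lambda_i-\lambda_{i+l}\leq e_l\qquad\text{for all }i\geq1,\ l\geq0\text{ with }i+l\leq\delta.
\end{equation}
Moreover $e_0=0$.
\end{proposition}
\begin{proof}
A rational section of $V$ identifies the generic fibre of $\pi_*V$ with $\dC(C)$. Let $A$ and $B$ be the generic fibres of $(\pi_*V)^{\geq\lambda_i}$ and $(\pi_*\cO_C)^{\geq-e_l}$. Their dimensions over $\dC(D)$ are at least $i$ and $l+1$, respectively. The multiplication $\pi_*V\otimes\pi_*\cO_C\rightarrow\pi_*V$ shows that $AB$ lies in the generic fibre of $(\pi_*V)^{\geq\lambda_i-e_l}$. By lemma \ref{lem:CD} this bundle has rank at least $i+l$, which is \eqref{eq:Slopes}.

Taking $l=0$ gives $e_0\geq0$, and the inclusion $\cO_D\subset\pi_*\cO_C$ gives $e_0\leq0$.
\end{proof}

Only the sum of the numbers $e_l$ is determined by the genus. We therefore look for a positive combination of the inequalities \eqref{eq:Slopes} in which $e_1,\ldots,e_{\delta-1}$ all have the same weight.

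\begin{lemma}\label{lem:Weights}
Let $p,q\geq0$ be integers. There are positive numbers $w_{x,y}$, for $0\leq x\leq p$ and $0\leq y\leq q$, such that
$$
\sum_yw_{x,y}=\frac{1}{p+1}\quad;\quad
\sum_xw_{x,y}=\frac{1}{q+1}\quad;\quad
\sum_{x+y=s}w_{x,y}=\frac{1}{p+q+1}
$$
for all $x$, all $y$ and all $s\in\{0,\ldots,p+q\}$, respectively.
\end{lemma}
\begin{proof}
Let $\beta_{m,x}(u)=\binom{m}{x}u^x(1-u)^{m-x}$ be the Bernstein basis polynomials. They satisfy
$$
\sum_x\beta_{m,x}=1\quad;\quad\int_0^1\beta_{m,x}\,du=\frac{1}{m+1}\quad;\quad\sum_{x+y=s}\beta_{p,x}\beta_{q,y}=\beta_{p+q,s},
$$
the last by Vandermonde's identity. Hence we can take $w_{x,y}=\int_0^1\beta_{p,x}\beta_{q,y}\,du$.
\end{proof}

\section{Clifford type inequalities}

We first bound the Harder--Narasimhan polygon of a direct image. We call $\pi:C\rightarrow D$ \emph{spectral} if it factors through a closed embedding of $C$ into the total space of a line bundle $N$ on $D$. In that case $\pi_*\cO_C=\bigoplus_{l=0}^{\delta-1}N^{-l}$ and $c=\deg N$.

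\begin{theorem}\label{theo:Polygon}
Let $\pi:C\rightarrow D$ be primitive of degree $\delta$. Let $V$ be a line bundle of degree $d$ on $C$, and let $\lambda_1\geq\ldots\geq\lambda_\delta$ be the slopes of $\pi_*V$.
\begin{enumerate}
\item
For $j=1,\ldots,\delta$ we have
\begin{equation}\label{eq:Polygon}
\sum_{i=1}^j\lambda_i\;\leq\;\sum_{l=0}^{j-1}\left(\frac{d}{\delta}-c\,l\right),
\end{equation}
with equality for $j=\delta$.
\item
Suppose that $\pi$ is ramified. There is a line bundle $V$ for which \eqref{eq:Polygon} is an equality for all $j$ if and only if $\pi$ is spectral.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}
\item
The mean of the numbers $\lambda_i$ is
$$
\mu=\frac{d-b/2}{\delta}=\frac d\delta-\frac{c(\delta-1)}{2}.
$$
This settles the case $j=\delta$.

Let $j<\delta$. Write $\mu'$ for the mean of $\lambda_1,\ldots,\lambda_j$ and $\mu''$ for the mean of $\lambda_{j+1},\ldots,\lambda_\delta$. Put $p=j-1$ and $q=\delta-j-1$. By \eqref{eq:Slopes},
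$$
\lambda_{j-x}-\lambda_{j+1+y}\leq e_{x+y+1}\qquad(0\leq x\leq p,\ 0\leq y\leq q).
$$
Multiply by the weights $w_{x,y}$ of lemma \ref{lem:Weights} and sum. Since $e_0=0$, the result is
$$
\mu'-\mu''\leq\frac{e_1+\ldots+e_{\delta-1}}{\delta-1}=\frac{c\delta}{2}.
$$
From $j\mu'+(\delta-j)\mu''=\delta\mu$ we now get
$$
\mu'=\mu+\frac{\delta-j}{\delta}(\mu'-\mu'')\leq\mu+\frac{c(\delta-j)}{2}=\frac d\delta-\frac{c(j-1)}{2}.
$$
This is \eqref{eq:Polygon} divided by $j$.
\item
If $\pi$ is spectral, take $V=\cO_C$. Conversely, equality for all $j$ means that $\lambda_i=d/\delta-c(i-1)$. Then \eqref{eq:Slopes} gives $e_l\geq cl$. Both sides have sum $b/2$, so $e_l=cl$ for all $l$.

The trace splits $\pi_*\cO_C$ as $\cO_D\oplus\cE$. As $c>0$, the first step of the Harder--Narasimhan filtration of $\cE$ is a line bundle $N^{-1}$ of degree $-c$. A non-zero rational section of $N^{-1}$ does not lie in $\dC(D)$, hence it generates $\dC(C)$. Therefore multiplication defines an injection $\bigoplus_{l=0}^{\delta-1}N^{-l}\rightarrow\pi_*\cO_C$. The two bundles have the same rank and degree, so this is an isomorphism. Thus $C$ embeds into the total space of $N$. \qedhere
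\end{enumerate}
\end{proof}

For $D=\dP^1$, the slopes are the integers occurring in the Birkhoff--Grothendieck decomposition $\pi_*V=\bigoplus_i\cO(\lambda_i)$. This gives our main result.

\begin{theorem}\label{theo:Clifford}
Let $C$ be a curve of genus $g$ with a primitive map $\pi:C\rightarrow\dP^1$ of degree $\delta$, and put $k=1+g/(\delta-1)$. Let $V$ be a line bundle of degree $d$ with $h=h^0(C,V)>0$. Let $j\in\{1,\ldots,\delta\}$ be the dimension of the span of $H^0(C,V)$ over $\dC(\dP^1)$.
\begin{enumerate}
\item
The inequality \eqref{eq:Main} holds. In particular, $4\delta k\,h\leq(d+\delta+k)^2$.
\item
If $d\leq g-1$, then
$$
h\leq\frac{j(\delta-j)}{\delta(\delta-1)}(d+\delta)\leq\frac{\lfloor\delta^2/4\rfloor}{\delta(\delta-1)}(d+\delta).
$$
\end{enumerate}
\end{theorem}
\begin{proof}
Here $b=2(g+\delta-1)$, so that $c=2k/\delta$. The integer $j$ is the number of non-negative $\lambda_i$, and $h=\sum_{i\leq j}(\lambda_i+1)$. Hence \eqref{eq:Polygon} reads
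$$
h-j\leq\frac{j}{\delta}\bigl(d-k(j-1)\bigr),
$$
which is \eqref{eq:Main}. It can be rewritten as $d+\delta+k\geq\delta h/j+kj$, and the right hand side is at least $2\sqrt{\delta kh}$.

If $d\leq g-1$, then $k\geq(d+\delta)/(\delta-1)$. Therefore
$$
h\leq\frac j\delta\bigl(d+\delta-k(j-1)\bigr)\leq\frac j\delta\,(d+\delta)\left(1-\frac{j-1}{\delta-1}\right),
$$
which proves the second part.
\end{proof}

We now show that these bounds cannot be improved. For $r\geq0$ put
$$
m(\delta,g,r):=\min_{1\leq j\leq\delta}\left[\delta\left(\frac{r+1}{j}-1\right)+k(j-1)\right].
$$

\begin{theorem}\label{theo:Sharp}
Let $\delta\geq2$ and $g\geq1$.
\begin{enumerate}
\item
Suppose that $\delta-1$ divides $g$. Then there is a curve of genus $g$ with a primitive pencil of degree $\delta$ which has the following property: for all integers $1\leq j\leq\delta$ and $0\leq t<k$, some line bundle with $h=j(t+1)$ gives equality in \eqref{eq:Main}. If moreover $\delta$ divides $k$, both inequalities in theorem \ref{theo:Clifford}, 2.\ are equalities for some line bundle of degree $g-1$.
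\item
Suppose that $g\geq2(\delta-1)(\delta-2)$. Let $d(\delta,g,r)$ be the smallest degree of a linear series of dimension $r$ on a curve of genus $g$ with a primitive pencil of degree $\delta$. Then
$$
m(\delta,g,r)\leq d(\delta,g,r)<m(\delta,g,r)+2\delta.
$$
\end{enumerate}
\end{theorem}
\begin{proof}
Put $k'=\lceil k\rceil$ and $\nu=(\delta-1)(k'-1)-g$, so that $0\leq\nu\leq\delta-2$. Under either hypothesis we have $2\nu\leq k'-1$. Let $P$ be the convex hull of the points
$$
(2\nu,0),\quad(k'-1,0),\quad(k',\delta-1),\quad(k',\delta),\quad(0,\delta),\quad(0,2).
$$
Its interior lattice points are the $(u,i)$ with $1\leq u\leq k'-1$ and $1\leq i\leq\delta-1$, except for those with $i=1$ and $u\leq\nu$. There are $g$ of them.

Let $C$ be the smooth model of the zero set of a general polynomial in $x,z$ with Newton polygon $P$. By \cite{Kh}, $C$ is connected of genus $g$. The points of $C$ outside the torus correspond to the primitive segments on the boundary of $P$, and the orders of $(x,z)$ at such a point are given by the primitive inner normal vector. Thus $x$ has degree $\delta$ and $z$ has degree $k'$. Moreover $x$ has exactly two poles, of orders $\delta-1$ and $1$. The monodromy group of $x$ is transitive and contains a cycle of length $\delta-1$. It is therefore doubly transitive, and $\pi:=x$ is primitive.

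For $t\geq0$ and $1\leq j\leq\delta$, put $V_{t,j}=x^*\cO(t)\otimes z^*\cO(j-1)$. Since $1,z,\ldots,z^{\delta-1}$ are linearly independent over $\dC(x)$, we have
$$
\deg V_{t,j}=t\delta+(j-1)k'\quad;\quad h^0(V_{t,j})\geq j(t+1).
$$
\begin{enumerate}
\item
In this case $k'=k$. The image of $(x,z)$ in $\dP^1\times\dP^1$ has arithmetic genus $(\delta-1)(k-1)=g$, so it is isomorphic to $C$. For $t<k$, the line bundle $\cO(t-k,j-1-\delta)$ has $H^0=H^1=0$. Hence $H^0(V_{t,j})=H^0(\cO(t,j-1))$. This space has dimension $j(t+1)$ and its span over $\dC(x)$ has dimension $j$, so \eqref{eq:Main} is an equality.

If $\delta$ divides $k$, take $j=\lfloor\delta/2\rfloor$ and $t=(\delta-j)k/\delta-1$. Then $d=(\delta-1)k-\delta=g-1$ and $h=j(\delta-j)k/\delta$, as claimed.
\item
The lower bound is theorem \ref{theo:Clifford}. For the upper bound, take $j$ at which the minimum is attained and $t=\lceil(r+1)/j\rceil-1$. Then $h^0(V_{t,j})\geq r+1$ and $\deg V_{t,j}<m(\delta,g,r)+\delta+(j-1)$. \qedhere
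\end{enumerate}
\end{proof}

\section{Geometric genus and Severi type inequalities}

In this last section, $X$ is a smooth connected projective variety of dimension $n\geq1$. We call a line bundle $H$ on $X$ \emph{primitive} if $H=\pi^*\cO(1)$ for some primitive morphism $\pi:X\rightarrow\dP^n$. The following lemma provides many examples.

\begin{lemma}\label{lem:Birational}
Let $f:X\rightarrow\dP^M$ be birational onto an image of degree at least two. Then $H=f^*\cO(1)$ is primitive.
\end{lemma}
\begin{proof}
By Bertini's theorems, $n-1$ general hyperplanes cut out a smooth connected curve $C\subset X$, which $f$ maps birationally onto its image. The monodromy group of the hyperplane sections of $f(C)$ is the full symmetric group (\cite[chapter III, \S1]{ACGH}). By Zariski's theorem on fundamental groups of general line sections, the same holds for a general pencil of hyperplanes. Such a pencil has no base point on $C$.

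The $n+1$ linear forms chosen so far thus define a morphism $\pi:X\rightarrow\dP^n$, and $C$ is the scheme theoretic preimage of a line. Over a general point of this line $\pi$ is \'etale. Hence the monodromy group of $\pi$ contains that of $\pi_{|C}$.
\end{proof}

Define $\Phi(s)=(s+1)\cdots(s+n)/n!$ for $s\geq-1$ and $\Phi(s)=0$ for $s\leq-1$. This function is convex, and $\Phi(s)=h^0(\dP^n,\cO(s))$ for all integers $s$.

\begin{theorem}\label{theo:Sections}
Let $H$ be a primitive line bundle on $X$, and put
$$
\delta=H^n\quad;\quad b=(K_X+(n+1)H)\cdot H^{n-1}\quad;\quad c=\frac{b}{\delta(\delta-1)}.
$$
Then any line bundle $L$ on $X$ satisfies
\begin{equation}\label{eq:Sections}
h^0(X,L)\leq\sum_{l=0}^{\delta-1}\Phi\left(\frac{L\cdot H^{n-1}}{\delta}-c\,l\right).
\end{equation}
In particular, $p_g(X)\leq\sum_{l=1}^{\delta-1}\Phi(cl-n-1)$. For all $n\geq1$, all $\delta\geq2$ and all integers $c\geq1$, there is a pair $(X,H)$ for which equality holds for $K_X$ and for all multiples of $H$.
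\end{theorem}
\begin{proof}
Let $C=X_1\subset\ldots\subset X_n=X$ be the preimages under $\pi$ of a general flag $\dP^1\subset\ldots\subset\dP^n$. They are smooth and connected. By Zariski's theorem, $C\rightarrow\dP^1$ has the same monodromy group as $\pi$, so it is primitive. By adjunction, its ramification divisor has degree $b$.

Write $\pi_*(L_{|C})=\bigoplus_i\cO(\lambda_i)$. For $\rho\geq2$ and any line bundle $L'$ on $X_\rho$, the filtration by the order of vanishing along $X_{\rho-1}$ gives
$$
h^0(X_\rho,L')\leq\sum_{s\geq0}h^0(X_{\rho-1},L'-sH).
$$
For line bundles on projective spaces the analogous relation is an equality. By induction on $\rho$ we get $h^0(X,L)\leq\sum_i\Phi(\lambda_i)$. Theorem \ref{theo:Polygon} says that $(\lambda_i)_i$ is majorized by the sequence $(L\cdot H^{n-1}/\delta-cl)_l$. Since $\Phi$ is convex, Karamata's inequality gives \eqref{eq:Sections}. For $L=K_X$ we have $L\cdot H^{n-1}/\delta=c(\delta-1)-n-1$, whence the bound for $p_g$.

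For the last statement, let $X$ be the hypersurface $z^\delta+\alpha z+\beta=0$ in the total space of $\cO_{\dP^n}(c)$. Here $\alpha$ and $\beta$ are general forms of degrees $c(\delta-1)$ and $c\delta$. Then $X$ is smooth, and
$$
\pi_*\cO_X=\bigoplus_{l=0}^{\delta-1}\cO(-cl)\quad;\quad K_X=(c(\delta-1)-n-1)H.
$$
So $X$ is connected, and \eqref{eq:Sections} is an equality for all multiples of $H$. It remains to check that $\pi$ is primitive. A general line does not meet $\{\alpha=\beta=0\}$. Away from this set, the polynomial $z^\delta+\alpha z+\beta$ has at most one multiple root, which is then a double root. The monodromy group is thus transitive and generated by transpositions, so it is the symmetric group.
\end{proof}

If $g$ is the sectional genus of $(X,H)$, then $b=2(g+\delta-1)$. Using $\Phi(cl-n-1)\leq(cl)^n/n!$, we find in particular
$$
p_g(X)\leq\frac{\delta}{(n+1)!}\left(\frac{2(g+\delta-1)}{\delta-1}\right)^n.
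$$
Inserting Castelnuovo's bound for $g$ recovers the leading term of Harris' bound \cite{Har} for the geometric genus of a projective variety of given degree.

Finally, let $a:X\rightarrow A$ be a morphism to an abelian variety. The continuous rank of a line bundle $L$ on $X$ is
$$
h^0_a(L)=\min\{h^0(X,L\otimes a^*\eta)\,|\,\eta\in\Pic^0(A)\},
$$
see \cite{Bar}. We combine theorem \ref{theo:Sections} with Pardini's covering trick \cite{Par}.

\begin{theorem}\label{theo:Severi}
Suppose that $a$ is birational onto its image, and let $H$ be the pullback of an ample line bundle on $A$.
\begin{enumerate}
\item
Any line bundle $L$ on $X$ with $L\cdot H^{n-1}\geq0$ satisfies
$$
(L\cdot H^{n-1})^{n+1}\geq(n+1)!\;h^0_a(L)\,(K_X\cdot H^{n-1})\,(H^n)^{n-1}.
$$
\item
We have $(K_X\cdot H^{n-1})^n\geq(n+1)!\;\chi(\omega_X)\,(H^n)^{n-1}$.
\item
Let $\Theta$ be an ample line bundle on an abelian variety of dimension $n+1$, and let $X\in|e\Theta|$ be smooth. Then both statements are equalities for $H=\Theta_{|X}$ and $L=tH$ with $1\leq t\leq e$.
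\end{enumerate}
\end{theorem}
\begin{proof}
After a translation, we can replace $A$ by an \'etale cover of the abelian subvariety generated by $a(X)$. This allows us to assume that $\pi_1(X)\rightarrow\pi_1(A)$ is surjective, and it does not change $h^0_a$. Both inequalities are homogeneous in $H$, so we may also assume that $H=a^*H_A$ with $H_A$ very ample. Put $q=\dim A$. Notice that $K_X$ is effective, as $a$ is generically finite.

For $m\geq1$, let $a_m:X_m\rightarrow A$ be the base change of $a$ by the multiplication by $m$. Then $X_m$ is a connected \'etale cover of $X$ of degree $m^{2q}$, and $a_m$ is birational onto its image. This image is not a linear space, so $H_m=a_m^*H_A$ is primitive by lemma \ref{lem:Birational}.

Let $L_m$ be the pullback of $L$ to $X_m$. The pullback of $H$ is numerically equivalent to $m^2H_m$. With the notation of theorem \ref{theo:Sections}, the invariants of $(X_m,H_m)$ are therefore
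$$
\delta_m=m^{2q-2n}H^n\quad;\quad b_m=m^{2q-2n+2}\,K_X\cdot H^{n-1}+(n+1)\delta_m.
$$
We also put
$$
T_m:=\frac{L_m\cdot H_m^{n-1}}{\delta_m}+n=m^2\,\frac{L\cdot H^{n-1}}{H^n}+n.
$$
The space $H^0(X_m,L_m)$ is the direct sum of the spaces $H^0(X,L\otimes a^*\eta)$, where $\eta$ runs over the $m$-torsion points of $\Pic^0(A)$. Its dimension is thus at least $m^{2q}h^0_a(L)$. Since $\Phi(s)\leq\max(s+n,0)^n/n!$, the inequality \eqref{eq:Sections} gives
\begin{equation}\label{eq:Cover}
m^{2q}\,h^0_a(L)\leq\frac{1}{n!}\sum_{l=0}^{\delta_m-1}\max(T_m-c_ml,0)^n\leq\frac{T_m^n}{n!}+\frac{T_m^{n+1}\,\delta_m^2}{(n+1)!\;b_m}.
\end{equation}
For the second inequality we have compared the terms with $l\geq1$ with an integral, and used $1/c_m\leq\delta_m^2/b_m$.
\begin{enumerate}
\item
If $K_X\cdot H^{n-1}=0$, there is nothing to prove. This is the case when $q=n$, because $K_X$ is then $a$-exceptional. Otherwise $q>n$, so that $T_m^n=o(m^{2q})$. Divide \eqref{eq:Cover} by $m^{2q}$ and let $m$ tend to infinity.
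\item
By generic vanishing (\cite{GL}, \cite{Hac}), we have $h^0_a(K_X)=\chi(\omega_X)$. If $K_X\cdot H^{n-1}>0$, the claim is the case $L=K_X$ of the first part. If $K_X\cdot H^{n-1}=0$, then $T_m=n$ for $L=K_X$. The middle term of \eqref{eq:Cover} is then $O(\delta_m)=o(m^{2q})$, so $\chi(\omega_X)=0$.
\item
Put $v=\Theta^{n+1}$. For general $\eta$, the bundle $(t-e)\Theta\otimes\eta$ has $H^0=H^1=0$, so that $h^0_a(tH)=t^{n+1}v/(n+1)!$. Moreover $K_X=eH$ and $H^n=ev$. Both sides of the first inequality are thus equal to $(tev)^{n+1}$, and the second inequality is the case $t=e$. \qedhere
\end{enumerate}
\end{proof}

\end{document}
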